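\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem*{exa}{Example A}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
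\DeclareMathOperator{\Spec}{Spec}

\title{Geometry of the Hilbert eigenvariety at critical Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the completed local ring of the cuspidal Hilbert eigenvariety at a critical Eisenstein series with a Galois deformation ring, for every totally real field $F$, every prime $p$, every weight $k\geq 2$ and every tame level. This ring is Gorenstein and is cut out in a cone of rank one matrices. If $F\neq\Q$ it is singular, except in weight $2$ and level one over a real quadratic field. We also treat the eigenvariety of a totally definite quaternion algebra at the constant function. It fails to be Cohen--Macaulay there exactly when $[F:\Q]\geq3$ and more than $[F:\Q]$ finite places ramify.
\end{abstract}

\tableofcontents

\section{Introduction}

The eigencurve of Coleman and Mazur \cite{CM} interpolates the modular eigenforms of finite slope. Over a totally real field $F$ of degree $d$, its role is played by Buzzard's eigenvarieties of totally definite quaternion algebras \cite{Buz} and by the cuspidal Hilbert eigenvariety $\E(\n)$ of tame level $\n$ of Andreatta, Iovita and Pilloni \cite{AIP}. We fix the determinant, so that these spaces have dimension $d$. We omit the Hecke operators at $\n$ and use the reduced structure.

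The local geometry of an eigenvariety is best understood where the Galois representation is irreducible. For instance, Breuil, Hellmann and Schraen \cite{BHS} proved, under Taylor--Wiles hypotheses, that definite unitary eigenvarieties are Cohen--Macaulay at generic crystalline points. At reducible points the geometry reflects Selmer groups. Bella\"iche and Chenevier \cite{BC06} showed that the eigencurve of level one is smooth at its critical Eisenstein series, and Bella\"iche \cite{Bel} extended this to many Eisenstein series of higher level. Majumdar \cite{Maj} showed that at the critical refinement of $E_2$ the eigencurve is smooth and \'etale over weight space in prime level, and singular when the level is a product of two primes. These smoothness proofs bound the tangent space by a product of two Selmer dimensions, and conclude when that product is $1$. Over $F$ the product is about $d^2$, so one has to find out which Galois deformations are modular. Betina, Dimitrov and Shih \cite{BDS} have studied Hilbert Eisenstein points of weight one. We know of no earlier description of the local ring at a critical Eisenstein point when $F\neq\Q$.

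Let $\ve$ be the cyclotomic character. Consider an Eisenstein series of parallel weight $k\geq2$ and level dividing $\n$, with Galois representation $\chi_1\ve^{k-1}\oplus\chi_2$, and put $\psi=\chi_1\chi_2^{-1}\ve^{k-1}$. Its \emph{critical point} $x$ is the refinement that is non-ordinary at every place above $p$. Let $s$ be the number of primes dividing $\n$ at which $\psi=\ve$ locally. Put $\theta=1$ if $\psi=\ve$ and $\theta=0$ otherwise, and set
$$n=d+s-\theta .$$
Thus $n=d$ when $k\geq3$. Let $\T$ be the completed local ring of $\E(\n)$ at $x$, let $L$ be its residue field, and let $R$ be the deformation ring defined in Section \ref{s2}.

\begin{thma}
Let $x$ be a critical Eisenstein point of $\E(\n)$. Then $R=\T$, and this ring is the degree $0$ part of
$$L[[b_1,\dots,b_n,c_1,\dots,c_d]]/(f_1,\dots,f_{d-1},g_1,\dots,g_{n-d}),$$
where $\deg b_i=\deg g_i=1$, $\deg f_i=0$, $\deg c_i=-1$, and there are no $g_i$ if $n\leq d$. It is Gorenstein, and its tangent space has dimension between $nd-d+1$ and $nd$. The eigenvariety is smooth at $x$ if and only if $n=1$.

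In particular, if $F\neq\Q$, then $x$ is a singular point unless $d=2$, $\psi=\ve$ and $\n=1$. In that case the weight map is \'etale at $x$.
\end{thma}

See Theorem \ref{main} and Corollary \ref{etale}. There is no hypothesis on $p$, on its ramification in $F$, or on the residual representation. The proof does not use Leopoldt's conjecture. For $k\geq3$ the weight map has degree at least $\binom{2d-2}{d-1}$ at $x$.

On a totally definite quaternion algebra, the critical refinement of $E_2$ is the constant function. Here the answer is different.

\begin{thmb}
Let $B$ be a totally definite quaternion algebra over $F$, split above $p$ and ramified at $r$ finite places. Let $\T_B$ be the completed local ring, at the constant function, of its eigenvariety of maximal tame level. For $1\leq j<d$,
$$\dim_L H^j_\m(\T_B)=\begin{cases}\binom{(r+j)/2-1}{d-1}&\text{if } j\equiv d \bmod 2\text{ and }j\geq 2d-r,\\ 0&\text{otherwise.}\end{cases}$$
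Hence $\T_B$ is Cohen--Macaulay if and only if $d\leq2$ or $r\leq d$. The corresponding deformation ring is equal to $\T_B$, unless $d$ is even and $r\geq2d$. In that case it surjects onto $\T_B$ with kernel of length $\binom{r/2-1}{d-1}$.
\end{thmb}

\begin{exa}
If $F$ is cubic and $B$ ramifies at five finite places, then $\T_B$ has dimension $3$ and depth $1$. The depth is $1$ whenever $d$ is odd and $r\geq2d-1$. So the gap between dimension and depth at classical points of eigenvarieties of definite groups is unbounded.
\end{exa}

The proofs have three parts. In Section \ref{s2} we present $R$. When $\psi=\ve$, global reciprocity can force a relation among its equations, and this relation accounts for Theorem B. In Section \ref{s3} we show that the modular locus is open in the punctured spectrum of $R$, and that this punctured spectrum becomes connected after a solvable base change. The plan is that of Skinner and Wiles \cite{SW}, carried out in characteristic zero. For the openness we adapt to overconvergent forms the patching at a point of Pan \cite{Pan} and Newton--Thorne \cite{NT}, which uses ultrafilters as in \cite{Sch}. Section \ref{s4} is commutative algebra.

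We do not compute the coefficients of the equations, and we do not treat refinements that are ordinary at some places above $p$. Over $\Q$ and in level one, \'etaleness is equivalent to the non-vanishing of a $p$-adic zeta value \cite{BC06}. A proof of that non-vanishing has been announced by Davidson (see the introduction of \cite{Asai}); we do not use it.

\section{The deformation ring at a critical Eisenstein series}\label{s2}

Let $L/\Q_p$ be a sufficiently large finite extension, with integers $\OO$. Write $G_v$ for a decomposition group at $v$, $S_p$ for the set of places above $p$, and $h^i$ for $\dim H^i$. Put $d_v=[F_v:\Q_p]$ for $v\in S_p$, and $d_v=0$ otherwise. The letter $\tau$ denotes an embedding $F_v\to L$ with $v\in S_p$, and $\Nm=\prod\tau$ is the norm of $F_v$.

We use $(\varphi,\Gamma)$-modules over the Robba ring $\RR$ as in \cite{KPX}. The character $\ve$ corresponds to $\Nm|\Nm|$ and has Sen weights $+1$. We have $\RR(\tau)=t_\tau\RR$ and $\RR(\Nm)=t\RR$. By \cite[Proposition 6.2.8]{KPX}, $H^0(\RR(\mu))\neq0$ exactly when $\mu=\prod\tau^{-n_\tau}$ with all $n_\tau\geq0$, and $H^2(\RR(\mu))\neq0$ exactly when $\mu=|\Nm|\prod\tau^{n_\tau}$ with all $n_\tau\geq1$.

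Put $m=k-1\geq1$. Let $\chi_1,\chi_2$ be finite order characters of $G_F$ such that $\psi=\chi\ve^m$ is totally odd, where $\chi=\chi_1\chi_2^{-1}$. Let $\n$ be prime to $p$ and divisible by the product of their conductors. Let $S$ be the set of primes dividing $\n p$, and let $G$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and $\infty$. The critical Eisenstein point is
$$x=(\rho_0,\delta_0),\qquad \rho_0=\chi_1\ve^m\oplus\chi_2,\qquad \delta_{0,v}=\chi_2\Nm^m\quad(v\in S_p).$$

Call $v\mid\n$ \emph{special} if $\psi|_{G_v}=\ve$. To prove both theorems together, fix a set $\Sigma$ of $r$ special places. From now on $s$ is the number of special places outside $\Sigma$, and
$$n=d+r+s-\theta .$$
We call the case $\theta=1$, $s=0$ \emph{exceptional}. In that case $S=S_p\cup\Sigma$. Theorem A concerns $r=0$, and Theorem B concerns the exceptional case.

\medskip\noindent\textbf{The ambient space.}
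Fix a complex conjugation $\iota$. The lifts of $\bar\rho_0$ factor through a topologically finitely generated quotient of $G$. Fix generators of this quotient and of $(F\otimes\Q_p)^\times$. For small $\eta$, let $\X$ be the affinoid of pairs $(\rho,\delta)$ whose values on the generators are within $\eta$ of those of $(\rho_0,\delta_0)$. Here $\rho:G\to GL_2$ satisfies $\det\rho=\det\rho_0$ and $\rho(\iota)=\rho_0(\iota)$, and $\delta=(\delta_v)$ is a character of $(F\otimes\Q_p)^\times$. We decrease $\eta$ whenever necessary.

Diagonal conjugation grades $\OO(\X)$. The upper right entries $b(g)$ have degree $1$, and the lower left entries $c(g)$ have degree $-1$. The degree $0$ part defines an affinoid $\Y$. It is generated by the values of $\delta$, the diagonal entries and the products $b(g)c(g')$. Since $\rho(\iota)$ has distinct eigenvalues, the last two kinds of functions are polynomials in traces. The points of $\Y$ are therefore the pairs $(\rho,\delta)$ near $x$ with $\rho$ semisimple. On the irreducible locus one may locally normalise some $b(g)$ to be $1$, and this gives a universal deformation at each point.

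The weight map is $\kappa(\rho,\delta)=\delta|_{(\OO_F\otimes\Z_p)^\times}$. A weight is \emph{large} if it is $\prod\tau^{m+a_\tau}$, where the integers $a_\tau$ all exceed a constant that we increase whenever necessary. Large weights are Zariski dense in every small ball around $\kappa(x)$ or around a large weight. A point $(\rho,\delta)$ of large weight is \emph{classical} if $\RR(\delta_v)$ embeds in $\Drig(\rho|_{G_v})$ for all $v\in S_p$, and $\rho$ comes from a cuspidal eigenform of weight $(k+2a_\tau)$ and level $\n$ that is a twist of Steinberg at each place of $\Sigma$.

Let $\T$ be the quotient of $\widehat\OO_{\Y,x}$ by the germs that vanish at all classical points near $x$. Classical points accumulate at $x$ on the eigenvarieties of the introduction, by the classicality of forms of small slope (see \cite{Bij} for $\E(\n)$). So $\T$ is the completed local ring of $\E(\n)$ if $\Sigma=\emptyset$, and it is zero if $x$ is not on $\E(\n)$. By Jacquet--Langlands, $\T=\T_B$ if $\rho_0=\ve\oplus1$, $\Sigma$ is the set of finite ramified places of $B$, and $\n$ is their product.

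\medskip\noindent\textbf{The local conditions.}
The constructions below commute with twisting, so we write them for $\chi_2=1$. For $v\in S_p$ put $D_v=\Drig(\rho|_{G_v})(\delta_v^{-1})$. At $x$ this is $\RR(\chi|\Nm|^m)\oplus t^{-m}\RR$, so that $h^0=1$, $h^2=0$ and $h^1=2d_v+1$. By the finiteness and base change theorems of \cite[\S4.4]{KPX}, the cohomology of $D_v$ in a family is computed near this point by a complex of two free modules, of ranks $1$ and $2d_v+1$. Following Kisin \cite{Kis} and Bergdall \cite{Ber}, we impose these closed conditions.
\begin{enumerate}
\item[(i)] For $v\in S_p$, the differential of this complex is zero. Over an artinian local ring, this means that there is a map $\RR(\delta_v)\to\Drig(\rho|_{G_v})$ that is non-zero modulo the maximal ideal.
\item[(ii)] For $v\in S_p$ and each $\tau$, the $\tau$-weight of $\delta_v$ is a root of the $\tau$-Sen polynomial of $\rho|_{G_v}$.
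\item[(iii)] For $v\in\Sigma$, $\tr\rho(\phi_v)=\tr\rho_0(\phi_v)$, where $\phi_v$ is a fixed lift of Frobenius.
\end{enumerate}
They define a closed subspace $\widetilde\ZZ\subset\X$. Its ideal is stable under conjugation by diagonal roots of unity, hence is homogeneous. The degree $0$ part defines $\ZZ\subset\Y$. Put
$$A=\widehat\OO_{\widetilde\ZZ,x},\qquad R=A_0=\widehat\OO_{\ZZ,x}.$$
Classical points near $x$ lie on $\ZZ$, so $R$ surjects onto $\T$. We write $W=\ad^0\rho_0=\psi\oplus1\oplus\psi^{-1}$.

For generic parameters, the smoothness at $p$ in the next lemma is a case of the local model of \cite{BHS}. That result does not cover $\psi|_{G_v}=\ve$, so we argue directly.

\begin{lem}\label{local}
Let $v\in S_p\cup\Sigma$. Consider the space of framed representations of $G_v$ of determinant $\det\rho_0$, together with $\delta_v$ if $v\in S_p$, that satisfy the conditions at $v$. At $x$ it is smooth of dimension $3+2d_v$, and forgetting $\delta_v$ is an immersion. Its tangent space consists of the cocycles whose class lies in
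$$\LL_v=\begin{cases}H^1_f(G_v,\psi)\oplus H^1_{unr}(G_v,L)\oplus H^1(G_v,\psi^{-1})&\text{if }v\in S_p,\\ H^1(G_v,\psi)&\text{if }v\in\Sigma.\end{cases}$$
\end{lem}

\begin{proof}
Let $v\in\Sigma$. A deformation satisfying (iii) can be conjugated so that $\rho(\phi_v)=\rho_0(\phi_v)$. The tame relation then says that the logarithm of a generator of tame inertia is strictly upper triangular. This gives $2+1$ free parameters and the stated tangent space.

Let $v\in S_p$. A tangent vector has a class $(b,a,c)\in H^1(G_v,W)$ and changes $\delta_v$ by some $u\in H^1(\RR)$. Condition (i) says that $b$ vanishes in $H^1(t^{-m}\RR(\psi))$ and that $a+u$ vanishes in $H^1(t^{-m}\RR)$. As $H^0(t^{-m}\RR/\RR)=0$, we get $u=-a$. Condition (ii) says that $u$ and $a$ have the same weights. So these weights are zero and $a$ is unramified. The possible classes $b$ form the space
\begin{equation}\label{coords}
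H^0\bigl(t^{-m}\RR(\psi)/\RR(\psi)\bigr)=\bigoplus_\tau L,
\end{equation}
where the $\tau$-th summand is generated by an element not divisible by $t_\tau$. These classes split after inverting $t$, so they are crystalline, and they fill $H^1_f(G_v,\psi)$ by dimension. Since $h^1(G_v,\psi^{-1})=d_v$ and the coboundaries have dimension $2$, the tangent space has dimension at most $3+2d_v$.

Now take $b$ with all coordinates in \eqref{coords} non-zero. Its small multiples give extensions of $1$ by $\psi$, arbitrarily near $x$, in which $\RR(\delta_{0,v})$ is a saturated submodule. At such a point (i) implies (ii), because a lift of a saturated embedding is again saturated. The framed deformation space has dimension at least $3+3d_v$ at every point, the characters $\delta_v$ contribute $d_v+1$, and (i) consists of $2d_v+1$ equations. So our space has dimension at least $3+2d_v$ at these points, and hence at $x$.
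\end{proof}

Let $P=L[[b_1,\dots,b_n,c_1,\dots,c_d]]$, graded as in Theorem A, and let $P_j$ be its part of degree $j$.

\begin{prop}\label{pres}
There is a graded isomorphism $A\cong P/I$, where $I\subset\m_P^2$ is generated by elements $f_1,\dots,f_{d+r-1}$ of degree $0$ and by $\max(s-\theta,0)$ elements $g_i$ of degree $1$. In the exceptional case $n=d+r-1$, and one can arrange that
\begin{equation}\label{syz}
b_1f_1+\dots+b_nf_n=0 .
\end{equation}
\end{prop}

\begin{proof}
Every class in $H^1(G,W)$ has a unique cocycle vanishing at $\iota$. So the tangent space of $A$ is the Selmer group $H^1_\LL(W)$, with no condition at the places of $S$ outside $S_p\cup\Sigma$. The local conditions are smooth. The usual obstruction theory therefore embeds the dual of the space of minimal relations, compatibly with the grading, in the group $H^2_\LL(W)$ of the exact sequence
\begin{multline*}
0\to H^1_\LL(W)\to H^1(G,W)\to\bigoplus_{v\in S_p\cup\Sigma}H^1(G_v,W)/\LL_v\\
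\to H^2_\LL(W)\to H^2(G,W)\to\bigoplus_{v\in S_p\cup\Sigma}H^2(G_v,W).
\end{multline*}
We treat the three summands of $W$ in turn. We use Soul\'e's theorem that $H^2(G,\chi\ve^j)=0$ for $j\geq2$ (\cite{Sou}, and \cite{DF} for $p=2$).

For the trivial summand, $H^1_\LL=0$ because the class group is finite. The local quotients have total dimension $d+r$, the local $H^2$ vanish, and $h^1(G,L)-h^2(G,L)=1$. Thus $h^2_\LL=d+r-1$.

For $\psi^{-1}$ the local quotients and the local $H^2$ vanish. The character $\psi\ve$ is totally even, so $H^1(G,\psi\ve)=0$ by Soul\'e's theorem and the Euler characteristic formula. Poitou--Tate duality gives $H^2(G,\psi^{-1})=0$. Thus $h^1_\LL=d$ and $h^2_\LL=0$.

For $\psi$ with $k\geq3$, the local quotients and $H^2(G,\psi)$ vanish, so $h^1_\LL=d$ and $h^2_\LL=0$. For $k=2$ we use Kummer theory over the totally real field cut out by $\chi$. The map to the local quotients is given by the valuations above $p$, so it is onto. Its kernel is an isotypic part of the $(S\smallsetminus S_p)$-units, of dimension $d+r+s-\theta$. By the description of the Brauer group, the last map of the sequence has kernel of dimension $\max(s-\theta,0)$. This proves the first assertion.

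Suppose that we are in the exceptional case, and write $\m=\m_P$. We work modulo a sufficiently high power of $\m$. By Lemma \ref{local} we can lift the universal local deformations, at all $v\in S$, to $P/\m^2I$. The obstruction to a global lift compatible with these local lifts is a compactly supported class
$$o\in H^2_c(G,\ad^0\rho_A\otimes_A I/\m^2I).$$
Its image $\bar o\in H^2_c(G,W)\otimes I/\m I$ is therefore killed by the connecting map to $H^3_c(G,W)\otimes\m I/\m^2I$. This map is the cup product, through the Lie bracket, with the tautological class
$$\xi=\sum_i b_i\,\beta_iE_{12}+\sum_jc_j\,\gamma_jE_{21}\in H^1(G,W)\otimes\m/\m^2 .$$
Here $(\beta_i)$ and $(\gamma_j)$ are bases of $H^1_\LL(\ve)$ and $H^1_\LL(\ve^{-1})$.

By Poitou--Tate duality, $\bar o$ is a linear map $H^1(G,W(1))\to I/\m I$. Its restriction to the dual Selmer group $H^2_\LL(W)^\vee$ is the surjection supplied by obstruction theory. On the diagonal summand, the dual local conditions are $H^1_f(G_v,\ve)$ above $p$ and no condition at $\Sigma$. So the dual Selmer group has the basis $\beta_iH$, where $H=[E_{12},E_{21}]$. We may take for $f_i$ a degree $0$ lift of $\bar o(\beta_iH)$.

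As $\psi=\ve$, the matrix $E_{21}$ lies in $H^0(G,W(1))$. Pair it with $[\xi,\bar o]=0$. Since $[\xi,E_{21}]=\sum b_i\beta_iH$, we obtain $\sum b_if_i\in\m^2I$. Write $\sum b_if_i=\sum h_if_i$ with $h_i\in\m^2$ of degree $1$, and replace $b_i$ by $b_i-h_i$.
\end{proof}

If $n=0$, then $R=L$ and $\T=0$. This is the case of $E_2$ over $\Q$ in level one, which is not overconvergent \cite{CGJ}. From now on $n\geq1$.

The ring $P_0$ is the completed cone of $n\times d$ matrices $(b_ic_j)$ of rank at most one. It is a domain of dimension $e=n+d-1$. Its punctured spectrum $\mathcal U$ is regular, and $P_j$ defines a line bundle $\OO(j)$ on $\mathcal U$. By Proposition \ref{pres}, the punctured spectrum of $R$ is the zero scheme of a section of the vector bundle
\begin{equation}\label{bundle}
\mathcal G=\begin{cases}\ker\bigl((b_i):\OO^n\to\OO(1)\bigr)&\text{in the exceptional case,}\\ \OO^{d+r-1}\oplus\OO(1)^{s-\theta}&\text{otherwise.}\end{cases}
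\end{equation}
In both cases $\mathcal G$ has rank $n-1$ and determinant $\OO(s-\theta)$.

\begin{lem}\label{near}
Let $y=(\rho_y,\delta_y)\neq x$ be a point of $\ZZ$ sufficiently near $x$.
\begin{enumerate}
\item[(a)] The projective image of $\rho_y$ is Zariski dense in $PGL_2$.
\item[(b)] For $v\mid\n$, either $\rho_y\cong\rho_0$ on inertia at $v$, or $v$ is special and $\rho_y|_{G_v}$ has semisimplification $\rho_0|_{G_v}$.
\item[(c)] If $\kappa(y)$ is large and $v\in S_p$, then $\rho_y|_{G_v}$ is crystalline and absolutely irreducible, and the map in (i) is saturated.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The ring $P$ has no variable of degree $0$, so the products $b(g)c(g')$ generate $\m_R$. Hence $x$ is an isolated reducible point of $\ZZ$. The group $G$ has finitely many quadratic characters, and $\rho_0$ is not invariant under twisting by any of them. So $\rho_y$ is not dihedral. Its projective image is infinite because its Sen weights are distinct.

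(b) The trace on inertia is locally constant. This settles the case of trivial monodromy. Otherwise the semisimplification is $\mu\ve\oplus\mu$, and the determinant leaves finitely many choices for $\mu$. Near $x$ this semisimplification must be $\rho_0|_{G_v}$.

(c) The Sen weights are $m+a_\tau$ and $-a_\tau$. So the saturation of $\RR(\delta_{y,v})$ is $\RR(\delta_{y,v}\prod\tau^{-n_\tau})$ with $n_\tau\in\{0,m+2a_\tau\}$. Since $\Drig$ is \'etale, $\sum n_\tau\leq \mathrm{val}_p\,\delta_{y,v}(p)=md_v$. Hence all $n_\tau$ vanish. If $\rho_y|_{G_v}$ were reducible, $\RR(\delta_{y,v})$ would embed in one of its constituents. The same calculation would give $\sum n_\tau=md_v$, which is impossible.

An extension of de Rham modules is de Rham if, at each $\tau$, the weights of the submodule exceed those of the quotient (as in \cite[Proposition 2.3.4]{BC09}). Here both pieces are crystalline, so $\rho_y|_{G_v}$ is semistable. Its Frobenius slopes are far apart, so it is crystalline.
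\end{proof}

\section{Deformations of the critical Eisenstein series are modular}\label{s3}

We first work under the following assumptions, which will be removed by base change.
\begin{itemize}
\item[$(*)$] The integers $d\geq4$ and $r$ are even, $\chi_2=1$, $\chi$ is unramified at all finite places, and $S=S_p\cup\Sigma$. The point $x$ lies on the eigenvariety $\E_B$ of the totally definite quaternion algebra $B$ whose finite ramified places are those of $\Sigma$.
\end{itemize}
The level $K$ is maximal away from $p$ and Iwahori at $p$, and the central character is $\psi\ve^{-1}$. We write $S(K,-)$ for automorphic forms with a given coefficient module, localised at the Hecke ideal of $\bar\rho_0$.

We recall the local structure of $\E_B$ from \cite{Buz}. Let $\Omega$ be a small open ball around $\kappa(x)$, and let $\Lambda\cong\OO[[Y_1,\dots,Y_d]]$ be its ring of functions bounded by $1$. Let $\mathcal A$ be the integral Tate algebra of $\OO_F\otimes\Z_p\cong\Z_p^d$ with coefficients in $\Lambda$, on which the Iwahori monoid acts through the universal weight. By pulling back a slope decomposition from a slightly larger closed ball, we get
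$$S(K,\mathcal A)[1/p]=M\oplus M'.$$
Here $M$ is finite projective over $\Lambda[1/p]$, has bounded slope, and has $x$ in its support. Let $\mathsf P$ be the characteristic polynomial of $U_p$ on $M$, evaluated at $U_p$. It kills $M$ and has a bounded inverse on $M'$.

Let $\V\subset\E_B$ be the connected component of $x$ in the support of $M$. It is finite over $\Omega$ and has pure dimension $d$. The character $\delta$ on $\V$ is given by the weight and the operators $U_v$ for $v\in S_p$. The points of large weight are classical and dense. So for small $\Omega$, $\V$ is a closed subspace of $\ZZ\cap\kappa^{-1}(\Omega)$.

\begin{prop}\label{open}
Assume $(*)$. For every $y\in\V$ other than $x$, the space $\V$ contains all points of $\ZZ$ near $y$.
\end{prop}

\begin{proof}
\emph{Step 1: auxiliary primes.} Enlarge $L$ as needed, and put $W_y=\ad^0\rho_y$. By Lemma \ref{local}, the tangent spaces of the local conditions at $y$ give subspaces $\LL_v\subset H^1(G_v,W_y)$ of dimension $2d_v+h^0(G_v,W_y)$. Wiles's formula gives
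$$h^1_\LL(G,W_y)=d+q,\qquad\text{where } q=h^1_{\LL^\perp}(G,W_y(1)).$$

By Lemma \ref{near}(a), the image of $G$ in $GL(W_y)$ has semisimple Lie algebra. The image $\Gamma$ of $G$ in $GL(W_y)\times\Z_p^\times$, with $\ve$ as second coordinate, thus contains a central element acting on $W_y(1)$ by a scalar other than $1$. So $H^1(\Gamma,W_y(1))=0$, and the values on $\ker(G\to\Gamma)$ of any non-zero class span the irreducible module $W_y(1)$. Moreover $\ker\ve$ has Zariski dense projective image. We can therefore choose $\sigma_1,\dots,\sigma_q\in\ker\ve$ successively, so that each $\rho_y(\sigma_i)$ has distinct eigenvalues and evaluation is an isomorphism
\begin{equation}\label{TW}
H^1_{\LL^\perp}(G,W_y(1))\cong\bigoplus_iW_y(1)/(\sigma_i-1).
\end{equation}
Fix an eigenvalue $\alpha_i$ of $\rho_y(\sigma_i)$. For $N\geq1$, choose a set $Q_N$ of distinct primes $v_{N,1},\dots,v_{N,q}$ outside $S$, with Frobenius elements tending to $\sigma_1,\dots,\sigma_q$ as $N\to\infty$. Their norms tend to $1$ in $\Z_p$. Fix a non-principal ultrafilter $\mathcal F$ on the integers $N$, and write $\prod_{\mathcal F}$ for the ultraproduct.

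\medskip
\emph{Step 2: the patched ring.} Let $\Pi_N$ be the Galois group over $F$ of the maximal pro-$p$ extension of the field of $\bar\rho_0$ unramified outside $S\cup Q_N$ and $\infty$. Define $\Pi$ in the same way without $Q_N$. The number of generators of $\Pi_N$ is bounded. Let $\Pi_N(a)$ be the intersection of its open normal subgroups of index at most $a$. Then
$$\Pi_\infty=\varprojlim_a\prod\nolimits_{\mathcal F}\Pi_N/\Pi_N(a)$$
is a finitely generated profinite group. It receives maps from $G_v$ for $v\in S$. The Frobenius lifts and the generators of inertia at $v_{N,i}$ give commuting elements $\sigma_i,\gamma_i\in\Pi_\infty$. The quotient of $\Pi_\infty$ by the closed normal subgroup generated by the $\gamma_i$ is $\Pi$.

Let $R_\infty$ classify the deformations $(\rho,\delta)$ of $y$ to artinian $L$-algebras, where $\rho$ is a representation of $\Pi_\infty$ with fixed determinant and (i)--(iii) hold. Let $1+X_i\in R_\infty$ be the eigenvalue of $\gamma_i$ on the eigenline of $\sigma_i$ lifting $\alpha_i$. Then
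$$R_\infty/(X_1,\dots,X_q)=\widehat\OO_{\ZZ,y}.$$

We claim that the tangent space of $R_\infty$ has dimension $d+q$. Let $\xi\in H^1_\LL(\Pi_\infty,W_y)$, so that $\xi(\gamma_i)\in W_y^{\sigma_i}$. Let $\xi'\in H^1_{\LL^\perp}(G,W_y(1))$. Scale both cocycles so that they take values in dual lattices. Modulo $p^a$, $\xi$ is a cocycle on $\Pi_N$ for $\mathcal F$-almost all $N$, and the local invariants of $2\xi\cup\xi'$ have sum zero. The invariants at $S$ and $\infty$ vanish. The one at $v_{N,i}$ is a unit times $2\langle\xi(\gamma_i),\xi'(\sigma_i)\rangle$, and the unit does not depend on $\xi$ or $\xi'$. In the limit,
$$\sum_iu_i\langle\xi(\gamma_i),\xi'(\sigma_i)\rangle=0$$
for fixed units $u_i$ and all $\xi'$. By \eqref{TW}, every $\xi(\gamma_i)$ is zero. So $\xi$ comes from $H^1_\LL(G,W_y)$, which proves the claim.

\medskip
\emph{Step 3: the patched module.} Put $\Lambda_j=\Lambda[[X_1,\dots,X_q]]/(X_1,\dots,X_q)^j$. Let $K_0(Q_N)\subset K$ be Iwahori at $Q_N$. The ratio of the diagonal entries maps it onto the maximal $p$-quotient of $\prod_i(\OO_F/v_{N,i})^\times$. We let the generator corresponding to $\gamma_i$ act as $1+X_i$. This defines an action of $K_0(Q_N)$ on any $\Lambda_j$-module of finite cardinality, once $N$ is large. For a finitely generated $\Lambda_j$-module $V$, put
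$$\NN^0(V)=\varprojlim_a\prod\nolimits_{\mathcal F}S\bigl(K_0(Q_N),\mathcal A\otimes_\Lambda V/\m^aV\bigr),\qquad \NN(V)=\NN^0(V)[1/p].$$

The functor $\NN$ is exact. Indeed, before localising at $\bar\rho_0$, a space of forms is a finite sum of modules of invariants under finite groups, and the orders of these groups divide a fixed integer. If we omit the invariants, the construction is the tensor product of $V$ with a completed free $\Lambda_j$-module, which is exact. By averaging, $\NN$ is a direct summand of that functor with $p$ inverted.

The ultraproduct $\mathbb H$ of the Hecke algebras acts on $\NN^0(V)$. We include in $\mathbb H$ the ring $\Lambda$, the diamond operators, the $U_v$ for $v\in S_p$, and the operators $U_i$ at $v_{N,i}$. The Hecke algebra at stage $N$ carries a two-dimensional determinant of $\Pi_N$ in the sense of \cite{Che}, with trace $T$. By local-global compatibility, its restriction to the Weil group at $v_{N,i}$ is $\mu_i\oplus\mu_i^{-1}\psi$, where $\mu_i(\sigma_i)=U_i$ and $\mu_i(\gamma_i)=1+X_i$. Put
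$$\Delta=\prod_i\bigl(T(\sigma_i)^2-4\psi(\sigma_i)\bigr)\in\mathbb H .$$
This operator does not vanish at $y$.

Consider first $\NN(\Lambda)$, where all $X_i$ are zero. Let $w_i$ be the Iwahori--Hecke operator of the simple reflection at $v_{N,i}$. As the norms tend to $1$, we have $w_i^2=1$ and $w_iU_iw_i=U_i'$, where $U_i'=\psi(\sigma_i)U_i^{-1}$. The operator $1+w_i$ is the trace to the maximal level at $v_{N,i}$. So the common fixed space of the $w_i$ is what our construction gives at the constant level $K$. That space is the sum of $M$ and a module on which $\mathsf P$ is bijective, because bounded operators pass to ultrapowers and a finite $\Lambda$-module is its own completed ultrapower. The operator $U_i-U_i'$ interchanges the two eigenspaces of $w_i$, and $\Delta=\prod(U_i-U_i')^2$. We deduce two facts.
\begin{itemize}
\item $\NN(\Lambda)[1/\Delta]$ is the sum of $M[1/\Delta]^{2^q}$ and a module on which $\mathsf P$ is bijective.
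\item For each $a$, the module $\Delta\cdot\ker(\mathsf P^a|\NN(\Lambda))$ is finite over $\Lambda[1/p]$.
\end{itemize}

By d\'evissage, $\NN(V)[1/\Delta]$ is the sum of a module $M(V)$ on which $\mathsf P$ is nilpotent and a module on which $\mathsf P$ is bijective. The functor $M(-)$ is exact. Hence $M_j=M(\Lambda_j)$ is flat over $\Lambda_j[1/p]$, the $M_j$ are compatible under reduction, and $M_1=M[1/\Delta]^{2^q}$.

The same d\'evissage shows that, for $a$ and then $a'$ large, $M_j^\circ=\Delta^{a'}\ker(\mathsf P^a|\NN(\Lambda_j))$ is finite over $\Lambda[1/p]$ and satisfies $M_j^\circ[1/\Delta]=M_j$. Its intersection with $\NN^0(\Lambda_j)$ lies in a completed free $\Lambda$-module, and finitely many coordinates are injective on it. So this intersection is a finite $\Lambda$-module, and $\mathbb H$ acts on it through a finite $\Lambda$-algebra $\mathbb H_j$.

The image of this lattice in each ultraproduct defining $\NN^0(\Lambda_j)$ is a finite $\mathbb H$-stable group. Such a group is an ultraproduct of Hecke-stable subgroups of fixed order. The determinants of $\Pi_N$ on these subgroups factor through quotients of bounded order, since a finitely generated profinite group has only finitely many continuous determinants with values in a given finite ring. We obtain a continuous determinant of $\Pi_\infty$ over $\mathbb H_j$.

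View $M_j$ as a coherent sheaf on the locus $\Delta\neq0$ in the rigid space of $\mathbb H_j$. Its support has the same points as that of $M_1$. Let $\V_j$ be the part of its scheme-theoretic support lying above $\V\smallsetminus\{x\}$. The determinant is absolutely irreducible at every point of $\V_j$, so it comes locally from a representation of $\Pi_\infty$.

\medskip
\emph{Step 4: the local conditions hold on $\V_j$.} For $v\in\Sigma$, the identity $T(\phi_v)^2=\tr\rho_0(\phi_v)^2$ holds in every Hecke algebra above. Since $\V$ is near $x$, this gives (iii).

Conditions (i) and (ii) hold at all points of $\V_j$ and define an ideal sheaf $\mathcal J$. We must show that $\mathcal JM_j=0$. The sheaf $M_j$ is flat and quasi-finite over $\Omega$, so it has no embedded components. Each component of its support is Zariski open in a space finite and surjective over $\Omega$, and therefore contains a point of large weight. Near such a point, $M_j$ is finite projective over a ball in which the large weights are Zariski dense. It thus suffices to show that $\mathcal J$ kills the fibre of $M_j$ over each large weight $\lambda$.

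Let $\mathcal A^{alg}_\lambda\subset\mathcal A_\lambda$ be the saturated submodule of algebraic vectors. On the quotient, the substitution $z\mapsto pz$ is divisible by $p^{\min a_\tau}$. So $U_p$ is divisible by this power on forms with coefficients in the quotient, at every level. The slopes of $M$ are bounded and $\lambda$ is large, so $\mathsf P$ is bijective on the patched module of the quotient. The fibre of $M_j$ therefore comes from patching with $\mathcal A_\lambda^{alg}$. Consequently it is killed by any operator that kills the classical forms of weight $\lambda$ at all our levels.

Let $R_v^{ps}$ be the ring classifying determinants of $G_v$ that lift $\bar\rho_0|_{G_v}$, and let $\mathfrak r$ be the ideal of its reducible locus. Wang-Erickson \cite{WE} constructs the semistable locus of given weights, with its $(\varphi,N)$-module, in the algebraic moduli space of representations over $R_v^{ps}[1/p]$. Over the absolutely irreducible locus, it descends to $\Spec R_v^{ps}[1/p]$, together with the characteristic polynomial of Frobenius. So there is an ideal $\mathfrak j\subset R_v^{ps}[U_v]$ with the following property. An absolutely irreducible point with values in a finite $L$-algebra kills $\mathfrak j$ if and only if it is semistable with the weights of $\lambda$ and $U_v$, with the usual normalisation, is a root of that polynomial.

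By local-global compatibility at $p$, $\mathfrak r\mathfrak j$ kills the classical forms of weight $\lambda$ and Iwahori level at $p$, whatever their tame level. So it kills the fibre of $M_j$. By Lemma \ref{near}(c), $\mathfrak r$ is the unit ideal at the points of $\V_j$ above $\lambda$. Hence the representation over the artinian Hecke algebra of the fibre is semistable, and $U_v$ is a root of its Frobenius polynomial. This root is residually simple, as the two slopes differ. Its eigenspace is thus free of rank one and killed by monodromy, and it gives the map in (i). The Sen weights are constant, so (ii) holds too. Therefore $\mathcal J=0$.

\medskip
\emph{Step 5: conclusion.} Complete $M_j$ at the point above $y$ where $U_i=\alpha_i$, and take the limit over $j$. The result $M_\infty$ is non-zero and finite free over $\widehat\OO_{\Omega,\kappa(y)}[[X_1,\dots,X_q]]$, a regular ring of dimension $d+q$. By Steps 3 and 4, this ring acts through $R_\infty$. By Step 2, $R_\infty$ is a quotient of a power series ring in $d+q$ variables. So it equals that power series ring, and $M_\infty$ is free over $R_\infty$ by the Auslander--Buchsbaum formula. Setting all $X_i=0$, we see that the completion of $M$ at $y$ is free over $\widehat\OO_{\ZZ,y}$. Its support is the germ of $\V$.
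\end{proof}

\begin{cor}\label{all}
Assume $(*)$. Then $\V$ contains all points of $\ZZ$ near $x$.
\end{cor}

\begin{proof}
Here $s=0$, so $R=P_0/(f_1,\dots,f_{d+r-1})$ and $\dim P_0\geq2d+r-2$. As $d\geq4$, the number of equations is at most $\dim P_0-2$. Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2} says that such a quotient of a complete local domain has connected punctured spectrum. The germ of $\V$ defines a non-empty closed subset of this punctured spectrum. By Proposition \ref{open}, the components of $\ZZ$ not contained in $\V$ meet $\V$ only at $x$. So the subset is also open, and it is the whole punctured spectrum.
\end{proof}

We now drop $(*)$. Note that $\Sigma$ is empty when $k\geq3$.

\begin{thm}\label{mod}
Suppose that $k=2$ or that $x$ lies on $\E(\n)$. Then $\dim R\leq d$ and $\T=R/H^0_\m(R)$.
\end{thm}

\begin{proof}
Choose a totally real field $F'$, obtained from $F$ by a tower of cyclic extensions, with the following properties. Its degree is even and at least $4$. An even number of its places lie above each $v\mid\n$. The character $\chi|_{G_{F'}}$ is unramified at all finite places, and is trivial if $k=2$; this is possible because $\chi$ is then totally even.

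For $y\in\ZZ$ near $x$, let $y'$ be the pair obtained by twisting by $\chi_2^{-1}$, restricting to $G_{F'}$, and composing $\delta$ with the norm. Let $\Sigma'$ be the set of places of $F'$ prime to $p$ at which $y'$ has non-trivial monodromy. It has even cardinality, and only finitely many such sets occur. By Lemma \ref{near}(b), $y'$ is a point near $x'$ of the space $\ZZ$ for $F'$, $\Sigma'$ and $S'=S'_p\cup\Sigma'$.

These data satisfy $(*)$. If $k=2$, the point $x'$ is the constant function. If $k\geq3$, then $x$ is a limit of classical points. Their base changes transfer to the definite quaternion algebra, with bounded slope and with weights tending to $\kappa(x')$. The part of the eigenvariety with bounded slope is locally finite over weight space, so it contains their limit $x'$.

By Corollary \ref{all}, $y'$ lies on the definite eigenvariety over $F'$. If $\kappa(y)=\kappa(x)$, it follows that $y'=x'$, and then $y=x$ by Lemma \ref{near}(a). So $x$ is isolated in its fibre. Hence a neighbourhood of $x$ in $\ZZ$ is finite over a ball in weight space, and $\dim R\leq d$. By \eqref{bundle}, the punctured spectrum of $R$ is cut out locally by $n-1=e-d$ equations in the regular scheme $\mathcal U$. It is therefore Cohen--Macaulay, and every positive-dimensional component of $\ZZ$ through $x$ has dimension $d$. Each such component surjects onto the ball, so its points of large weight are dense.

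Let $y$ be a point of large weight near $x$. Then $y'$ is classical. As $\rho_y|_{G_{F'}}$ is irreducible, $\rho_y$ is modular by solvable descent \cite[Lemma 1.3]{BGHT}. By Lemma \ref{near}(b) and (c), its level divides $\n$. By (iii) and the genericity of cusp forms, it is a twist of Steinberg at $\Sigma$. So $y$ is classical.

It remains to show that these components are generically reduced. A tangent vector at $y$ to the fibre of $\kappa$ is a deformation that is de Rham at $p$, by the argument of Lemma \ref{near}(c). Its class lies in $H^1_g(F,\ad^0\rho_y)$, which equals $H^1_f(F,\ad^0\rho_y)$ by genericity at every finite place. Newton and Thorne \cite[Theorem B]{NT} prove that this group vanishes for every non-CM regular algebraic cuspidal representation of $GL_2$ over a totally real field, and for every $p$. So the tangent space of $\ZZ$ at $y$ has dimension at most $d$.

The punctured spectrum of $R$ is thus generically reduced and Cohen--Macaulay, hence reduced. Since classical points are dense in each positive-dimensional component through $x$, the kernel of $R\to\T$ is $H^0_\m(R)$.
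\end{proof}

\section{Singularities of the eigenvariety at critical Eisenstein series}\label{s4}

We first record the K\"unneth formula for Segre products (compare \cite{GW}). For a finitely generated graded module $V$ over $L[b]=L[b_1,\dots,b_n]$, let $\widetilde V$ be the completion of the degree $0$ part of $V\otimes L[c]$. It is a finite $P_0$-module.

\begin{lem}\label{kunneth}
Suppose that $V_a=0$ for $a\leq-d$ and that $H^*_{(b)}(V)_a=0$ for $a\geq0$. Then
$$H^{l+d-1}_\m(\widetilde V)\cong\bigoplus_{a\leq-d}H^l_{(b)}(V)_a^{\oplus\binom{-a-1}{d-1}}\qquad\text{for all }l.$$
In particular, $P_j$ has depth $e$ for $-n<j<d$.
\end{lem}

\begin{proof}
The left side is the degree $0$ part of the local cohomology of $V\otimes L[c]$ along $(b)\cap(c)$. The module $H^d_{(c)}(L[c])$ lives in degrees at least $d$, and its part of degree $-a$ has dimension $\binom{-a-1}{d-1}$. So the hypotheses say that the local cohomology along $(b)$ and along $(c)$ vanishes in degree $0$. The Mayer--Vietoris sequence identifies the left side with $H^{l+d}_{(b,c)}(V\otimes L[c])_0$, which is the right side. For the last assertion take $V=L[b](j)$.
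\end{proof}

Relation \eqref{syz} means that $(f_i)$ is the product of an alternating matrix and the vector $(b_i)$. Generic ideals of this kind were studied by Huneke and Ulrich \cite{HU}. The following calculation needs no genericity.

\begin{prop}\label{depth}
Suppose that $\dim R\leq d$.
\begin{enumerate}
\item[(a)] If we are not in the exceptional case, or if $r\leq d$, then $R$ is Cohen--Macaulay of dimension $d$.
\item[(b)] Suppose that we are in the exceptional case with $r\equiv d\bmod2$, and let $0\leq j<d$. Then $H^j_\m(R)$ has dimension $\binom{(r+j)/2-1}{d-1}$ if $j\equiv d\bmod2$ and $j\geq2d-r$. Otherwise it is zero.
\end{enumerate}
\end{prop}

\begin{proof}
We construct a complex $C_{n-1}\to\dots\to C_0=P_0$ of finite $P_0$-modules with $H_0(C)=R$, whose restriction to $\mathcal U$ is the Koszul complex of our section of $\mathcal G$. That section is regular because $\dim R\leq d$. So the higher homology of $C$ has finite length, and the hypercohomology $\mathbf H^j_\m(C)$ equals $H^j_\m(R)$ for $j\geq0$. There is a spectral sequence
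$$H^l_\m(C_i)\Longrightarrow\mathbf H^{l-i}_\m(C).$$
Its terms with $l=e$ have total degree at least $e-(n-1)=d$.

Outside the exceptional case, let $C$ be the degree $0$ part of the Koszul complex of the $f_i$ and $g_i$. Its terms are sums of modules $P_{-j}$ with $0\leq j\leq s-\theta<n$. These have depth $e$, so $R$ has depth at least $d$.

In the exceptional case put
$$V^{(i)}=\operatorname{coker}\Bigl(b\wedge:\ {\textstyle\bigwedge^{i-1}}L^n\otimes L[b](-1)\to{\textstyle\bigwedge^i}L^n\otimes L[b]\Bigr),\qquad C_i=\widetilde{V^{(i)}}.$$
By \eqref{syz}, contraction with $(f_1,\dots,f_n)$ anticommutes with $b\wedge$. It therefore makes $C$ a complex of the required kind.

For $1\leq i\leq n-1$, the Koszul complex of $(b_1,\dots,b_n)$ gives an exact sequence
$$0\to V^{(i)}\to{\textstyle\bigwedge^{i+1}}L^n\otimes L[b](1)\to\dots\to L[b](n-i)\to L(n-i)\to0 .$$
So the only non-zero group $H^l_{(b)}(V^{(i)})$ with $l<n$ occurs for $l=n-i$, and it is a line in degree $i-n$. The group $H^n_{(b)}(V^{(i)})$ lives in degrees at most $-n$, because $V^{(i)}$ is generated in degree $0$. By Lemma \ref{kunneth}, the only possible local cohomology of $C_i$ below degree $e$ is $H_\m^{e-i}(C_i)$, and it has dimension $\binom{n-i-1}{d-1}$.

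This term has total degree $j=e-2i$. Since $e=2d+r-2$, we have $j\equiv r\bmod2$ and $n-i=(r+j)/2$. The term is non-zero exactly when $j\geq2d-r$. If $r\leq d$, there is thus no term of total degree less than $d$, which completes (a). If $r\equiv d$, the terms of total degree less than $d$ have degrees $d-2,d-4,\dots$. No differential enters or leaves them, and (b) follows.
\end{proof}

\begin{thm}\label{main}
Let $\Sigma=\emptyset$. Suppose that $x$ lies on $\E(\n)$, or that $k=2$ and $n\geq1$. Then $R=\T$. This ring is Gorenstein of dimension $d$, and its tangent space has dimension between $nd-d+1$ and $nd$. It is regular if and only if $n=1$. If $k\geq3$, the weight map has degree at least $\binom{2d-2}{d-1}$ at $x$.
\end{thm}

\begin{proof}
By Theorem \ref{mod} and Proposition \ref{depth}(a), $R$ is Cohen--Macaulay of dimension $d$ and equals $\T$.

If $d=1$, then $P_0$ is regular of dimension $n$ and $R$ is cut out by $n-1$ equations, so it is Gorenstein. Let $d\geq2$. The canonical bundle of $\mathcal U$ is $\OO(d-n)$, and $\det\mathcal G=\OO(s-\theta)=\OO(n-d)$. By adjunction, the canonical module of $R$ is trivial on the punctured spectrum. Both it and $R$ have depth at least $2$, so they are isomorphic.

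The tangent space of $P_0$ has dimension $nd$, and the ideal of $R$ is generated by the $d-1$ elements $f_i$ and the products $c_jg_i$. Each $g_i$ has degree $1$ and no linear term, so $c_jg_i\in\m_{P_0}^2$. This gives the bounds on the tangent space. For $n\geq2$ the lower bound exceeds $d$. For $n=1$ the ring $P_0$ is regular of dimension $d$, so $R=P_0$.

If $k\geq3$, then $n=d$, and the fibre of the weight map is the quotient of $P_0$ by a system of $2d-1$ parameters. Its length is at least the multiplicity of $P_0$. That multiplicity is the degree $\binom{2d-2}{d-1}$ of the Segre embedding of $\mathbb P^{d-1}\times\mathbb P^{d-1}$.
\end{proof}

\begin{cor}\label{etale}
Let $F\neq\Q$, and let $x$ be a critical Eisenstein point of $\E(\n)$. Then $\E(\n)$ is smooth at $x$ if and only if $d=2$, $\psi=\ve$ and $\n=1$. In that case the weight map is \'etale at $x$.
\end{cor}

\begin{proof}
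For $d\geq2$, the equation $d+s-\theta=1$ forces $d=2$, $\theta=1$ and $s=0$. When $\theta=1$, every prime dividing $\n$ is special. This proves the first assertion.

In this case \eqref{syz} gives $I=0$. So near $x$ the map $\widetilde\ZZ\to\ZZ$ is $(b_1,c_1,c_2)\mapsto(b_1c_1,b_1c_2)$. It is smooth at a point $(b_1,0,0)$ with $b_1\neq0$. After twisting, the representation at this point is the extension of $1$ by $\ve$ given by a fundamental unit. At each $v\in S_p$ this Kummer class is non-zero and defined over $\Q_p$. Its coordinates in \eqref{coords} are permuted transitively by Galois conjugation, so none of them vanishes. The map in (i) is therefore saturated.

Lift a tangent vector at $x$ with constant weight to this point. As in Lemma \ref{near}(c), the resulting deformation is de Rham at $p$. Its lower left entry gives a class in $H^1(G,\ve^{-1})$ that lies in $H^1_g(G_v,\ve^{-1})=0$ at each $v\in S=S_p$. The group of locally trivial classes is dual to a subgroup of $H^2(G,\ve^2)=0$. So the class is zero, and hence so is the tangent vector.
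\end{proof}

Together with Proposition \ref{pres}, this proves Theorem A.

\begin{proof}[Proof of Theorem B]
Take $\rho_0=\ve\oplus1$, let $\Sigma$ be the set of finite ramified places of $B$, and let $\n$ be their product. This is the exceptional case, and $r\equiv d\bmod2$ because $B$ is totally definite. In particular $n=d+r-1\geq1$. Theorem \ref{mod} gives $\T_B=R/H^0_\m(R)$, so $H^j_\m(\T_B)=H^j_\m(R)$ for $j\geq1$. Proposition \ref{depth}(b) gives these groups, and for $j=0$ it gives the kernel of $R\to\T_B$. Finally, there is an integer $j\equiv d\bmod2$ with $\max(1,2d-r)\leq j<d$ exactly when $d\geq3$ and $r\geq d+2$.
\end{proof}

The linear parts of the $f_i$ on the cone of rank one matrices are $d-1$ bilinear forms on $H^1_\LL(\psi)\times H^1_\LL(\psi^{-1})$ when $\Sigma=\emptyset$. Our arguments do not determine them. Are they always linearly independent when $k\geq3$? If so, the tangent space in Theorem A has dimension exactly $d^2-d+1$.

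\end{document}
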